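\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Colorings with forbidden sums in all finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a large abelian group of order $n$ whose largest sum-free sets have size $\mu$. We ask which subsets of $G$ have the most $r$-colorings with no rainbow Schur triple, or with no monochromatic one. In the rainbow problem we show that the maximum is $\Theta_r(\max\{2^n,r^{\mu}\})$ for every $r\ge3$. Once $r$ exceeds an absolute constant, we determine the maximum exactly for every $G$. In the monochromatic problem we show that the maximum is exactly $2^{\mu}$ for two colors and $\Theta(3^{\mu})$ for three. These last two statements were known only when $n$ has a bounded prime factor congruent to $2$ modulo $3$. The proofs combine Fourier analysis and hypergraph containers with a second, local, container argument.
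\end{abstract}

\section{Introduction}

Every extremal problem has a counting version, in which one maximizes the number of colorings that avoid a given color pattern. Erd\H{o}s and Rothschild~\cite{E} proposed the first question of this kind, about monochromatic triangles. A configuration that solves the uncolored problem can be colored freely. The central issue is whether anything does better.

\subsection{Erd\H{o}s--Rothschild problems for graphs and integers}

For monochromatic cliques, the Tur\'an graph is optimal with two or three colors and is not optimal with more, by results of Yuster~\cite{Y} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. For rainbow triangles the behavior is reversed. The complete graph is optimal with three colors, and the Tur\'an graph with four or more; see Balogh and Li~\cite{BL}.

\begin{defi}[Schur triples and colorings]
A \emph{Schur triple} in an abelian group is a solution of $x+y=z$. It is \emph{restricted} if $x,y,z$ are distinct. A set is \emph{(restricted) sum-free} if it contains no (restricted) Schur triple. We write $f(A,r)$ for the number of colorings $A\to[r]$ with no monochromatic Schur triple, and $g(A,r)$ for the number in which no Schur triple receives three colors. These colorings are called \emph{sum-free} and \emph{rainbow sum-free}, respectively.
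\end{defi}

Liu, Sharifzadeh and Staden~\cite{LSS} maximized $f(A,2)$ over $A\subseteq[n]$. Cheng, Jing, Li, Wang and Zhou~\cite{CJLWZ} introduced the rainbow problem. For large $n$ they proved that $[n]$ is optimal when $r=3$, showed that the maximum is $r^{n/2+o(n)}$ when $r\ge4$, and found it exactly when $r\ge 8$. They also asked, for rainbow problems in general, how many colors are needed before the uncolored extremal configurations become optimal.

\subsection{Erd\H{o}s--Rothschild problems for abelian groups}

Throughout, $G$ is an abelian group of order $n$ and exponent $m$, and $\mu$ is the size of a largest sum-free subset of $G$. The group is of \emph{type I$(p)$} if $p$ is the least prime divisor of $n$ with $p\equiv2\pmod 3$. If there is no such prime, it is of \emph{type II} when $3\mid n$, and of \emph{type III} otherwise. Put
\[
b(G)=n/p\ \text{ for type I$(p)$},\qquad b(G)=n/m\ \text{ for types II and III}.
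\]
Diananda and Yap~\cite{DY} solved the uncolored problem for types I and II, and Green and Ruzsa~\cite{GR} solved it for type III.

\begin{thm}[\cite{DY,GR}]\label{thm:GR}
For types I, II and III, $\mu$ equals $(n+b(G))/3$, $n/3$ and $(n-b(G))/3$, respectively.
\end{thm}

Define
\[
f^*(G,r)=\max_{A\subseteq G}f(A,r),\qquad g^*(G,r)=\max_{A\subseteq G}g(A,r),
\]
and call $A$ \emph{rainbow $r$-extremal} if $g(A,r)=g^*(G,r)$. For $r\in\{2,3\}$, H\`an and Jim\'enez~\cite{HJ} proved that $f^*(G,r)=r^\mu$ when $G$ is of type I$(p)$ and $n$ is large in terms of $p$. For the other groups they obtained $f^*(G,r)=r^{\mu+o(n)}$. As noted in~\cite{CJLWZ}, this left the exact answer open even for $r=2$. We know of no earlier work on $g^*(G,r)$.

\subsection{Our results}

We treat both problems in all large abelian groups. Our first theorem gives the order of magnitude in the rainbow problem and locates its threshold.

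\begin{thm}\label{thm:rainbow}
For every $r\ge3$ there is $C=C(r)$ such that every abelian group $G$ of order $n\ge C$ satisfies
\[
\max\{2^n,r^\mu\}\le g^*(G,r)\le C\max\{2^n,r^\mu\}.
\]
Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] Suppose that $r\ne8$ or $b(G)\ge C$. Then $G$ is the unique rainbow $r$-extremal set if $r^\mu\le2^n$, and it is not extremal if $r^\mu>2^n$.
\item[\rm(ii)] Suppose that $r^\mu>2^n$, $b(G)\ge C$, and $G$ is of type I. Then the extremal sets are exactly the largest sum-free sets, except that $0$ is added to each of them when $G\cong\Z_2^d$.
\item[\rm(iii)] Suppose that $r^\mu>2^n$, $b(G)\ge C$, and $G$ is of type II. Then the extremal sets are exactly the sets $S\cup\{0\}$, where $S$ is a nontrivial coset of a subgroup of index $3$.
\end{itemize}
\end{thm}

The least $r$ with $r^\mu>2^n$ is as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\mathrm{I}(2)&\mathrm{I}(5)&\mathrm{I}(11)&\mathrm{I}(p),\,p\ge17&\mathrm{II}&\mathrm{III},\,m\ge19&\mathrm{III},\,m=13&\mathrm{III},\,m=7\\ \hline
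5&6&7&8&9&9&10&12
\end{array}
\]

With more colors we obtain the exact answer, with no assumption on the structure of the group.

\begin{thm}\label{thm:exact}
There is an absolute constant $r_0$ such that, for every $r\ge r_0$ and every abelian group $G$ of order $n\ge n_0(r)$,
\[
\frac{g^*(G,r)}{r^\mu}=
\begin{cases}
r&\text{if $G\cong\Z_2^d$ or $G$ is of type II},\\[2pt]
3+\frac2r+\frac4{r^2}-\frac8{r^3}&\text{if $G$ is of type I and $n$ is prime},\\[2pt]
1&\text{if $G$ is any other group of type I},\\[2pt]
r+4-\frac4r&\text{if $G$ is of type III and cyclic},\\[2pt]
3r-2&\text{if $G$ is of type III and not cyclic}.
\end{cases}
\]
\end{thm}

In many groups, the threshold asked for in~\cite{CJLWZ} therefore does not exist.

\begin{cor}\label{cor:never}
Let $r\ge3$ and $n\ge n_0(r)$. If $G$ is of type III or has prime order, then no rainbow $r$-extremal set is restricted sum-free.
\end{cor}

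Our last theorem settles the monochromatic problem for two colors. It also shows that the three-color theorem of H\`an and Jim\'enez extends to all groups up to a constant factor, but not exactly.

\begin{thm}\label{thm:mono}
There is a constant $C$ such that every abelian group $G$ of order $n\ge C$ satisfies
\[
f^*(G,2)=2^\mu\qquad\text{and}\qquad 3^\mu\le f^*(G,3)\le C\cdot3^\mu.
\]
If $G$ is of type I or II and $b(G)\ge C$, then $f^*(G,3)=3^\mu$. If $G$ is of type III, then $f^*(G,3)\ge2\cdot3^\mu$.
\end{thm}

In the setting of~\cite{HJ}, an element added to a largest sum-free set creates linearly many Schur triples, and this outweighs the error $2^{o(n)}$ of the container method. In a general group it may create only one. We therefore work in two stages. First we show that an extremal set, apart from a few explicit possibilities, lies entirely in the preimage of a half circle under a character. Inside this preimage we find a family of explicit matchings. We then apply containers to these matchings, with an error that depends only on how far the size of the set exceeds that of the middle third.

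Section~2 collects the tools. Section~3 proves the additive lemmas, and Section~4 carries out the first stage. Theorems~\ref{thm:rainbow} and~\ref{thm:mono} are proved in Section~5, and Theorem~\ref{thm:exact} and its corollary in Section~6. Section~7 lists what remains open. Logarithms are to base $2$, and $\nu=\mu/n$.

\section{Notation and preliminaries}

\subsection{Link graphs}

As in~\cite{LSS,CJLWZ}, we use matchings in link graphs. For $x\in G$ and $S\subseteq G$, the graph $L_x(S)$ has vertex set $S\setminus\{x\}$, and $uv$ is an edge if $x,u,v$ form a restricted Schur triple in some order. Let $\ell(x,S)$ be the size of a largest matching in $L_x(S)$. If $x\neq0$ and $0\notin S$, then
\begin{equation}\label{eq:reps}
|S\cap(S-x)|\le4\ell(x,S)+1,\qquad |S\cap(x-S)|\le2\ell(x,S)+1\quad(\text{the latter for odd }n).
\end{equation}
Indeed, the vertices of a largest matching meet every pair $\{u,u+x\}\subseteq S$ with $u\ne x$, and the pairs $\{u,x-u\}$ are disjoint.

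Put $\rho=(3r-2)/r^2$. This is the probability that a randomly colored triple is not rainbow, even given the color of one of its elements. Hence, for $x\in A$,
\begin{equation}\label{eq:star}
g(A,r)\le r^{|A|}\rho^{\ell(x,A)},\qquad f(A,r)\le r^{|A|}(1-r^{-2})^{\ell(x,A)}.
\end{equation}

\subsection{Layers and Fourier coefficients}

\begin{defi}[Projection and window]
A \emph{projection} is a surjective homomorphism $\psi:G\to\Z_q$ with $q\ge2$. Its \emph{layers} are the sets $G_i=\psi^{-1}(i)$, each of size $h=n/q$. Its \emph{window} is
\[
W=\bigcup_{q/4<i<3q/4}G_i.
\]
\end{defi}

Given $S\subseteq G$, write $\alpha_i=|S\cap G_i|/h$ and $\widehat S(\psi)=\frac1q\sum_j\alpha_je^{2\pi \mathrm{i}j/q}$. As $\psi$ varies, these are the nontrivial Fourier coefficients of $S$. The \emph{profile} of $S$ is the function $\beta:\R/\Z\to[0,1]$ that equals $\alpha_j$ on the half-open arc of length $1/q$ centered at $j/q-1/2$. Then
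\[
\int\beta=\frac{|S|}n,\qquad \int\beta(s)e^{2\pi \mathrm{i}s}\,ds=-\sigma_q\widehat S(\psi),\qquad\text{where }\sigma_q=\frac{\sin(\pi/q)}{\pi/q}.
\]
We write $F(\beta)=\int\beta(s)\cos(2\pi s)\,ds$. Every measurable $\beta:\R/\Z\to[0,1]$ satisfies
\begin{equation}\label{eq:bath}
\Big|\int\beta(s)e^{2\pi \mathrm{i}s}\,ds\Big|\le\frac1\pi\sin\Big(\pi\int\beta\Big),
\end{equation}
since arcs maximize the left side for given $\int\beta$. In particular, $|\widehat S(\psi)|\le1/(\pi\sigma_3)<0.39$ when $q\ge3$.

The next lemma is a two-set form of the ``special direction'' argument in~\cite{GR}.

\begin{lemma}\label{lem:fourier}
Let $X,T\subseteq G$ have densities $\xi,\tau>0$, and suppose that $(X+T)\cap T=\varnothing$. Then some projection satisfies $-\Re\widehat X(\psi)\ge\xi\tau/(1-\tau)$.
\end{lemma}

\begin{proof}
Summing over the nontrivial characters, we have $0=\xi\tau^2+\sum|\widehat T|^2\Re\widehat X$ and $\sum|\widehat T|^2=\tau(1-\tau)$.
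\end{proof}

\begin{lemma}\label{lem:odd}
Let $n$ be odd.
\begin{itemize}
\item[\rm(i)] If $U\subseteq G_i$ and $V\subseteq G_{2i}$ have size at least $0.49h$, then at least $h^2/50$ pairs $(u,u')\in U^2$ satisfy $u+u'\in V$.
\item[\rm(ii)] A sum-free set has $\alpha_i+\alpha_{2i}\le1$. If also $\alpha_i+\alpha_{2i}\ge0.995$, then $\max\{\alpha_i,\alpha_{2i}\}>0.505$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate $U$ by $-u_0$ and $V$ by $-2u_0$, where $u_0\in G_i$. Both sets now lie in the group $G_0$, which has odd order. There all nontrivial Fourier coefficients of $V$ have modulus below $0.39$. By Parseval's identity for $U$, the number of pairs is at least $(0.49^3-0.39/4)h^2>h^2/50$.

The first claim of (ii) follows by translating the part of the set in $G_i$ by one of its own elements. The second follows from (i).
\end{proof}

We quote Kneser's theorem (see~\cite[Theorem 5.5]{TV}) and a stability result of Balasubramanian, Prakash and Ramana.

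\begin{thm}[Kneser]
If $X,T\subseteq G$ are nonempty and $H$ is the stabilizer of $X+T$, then $|X+T|\ge|X+H|+|T+H|-|H|$.
\end{thm}

\begin{thm}[{\cite[Proposition 3.1]{BPR}}]\label{thm:BPR}
Let $G$ be of type III, with $m=3k+1$. If $S$ is sum-free and $|S|\ge\mu-\min\{10^{-23},1/(6m)\}n$, then $S\subseteq G_k\cup\dots\cup G_{2k+1}$ for some projection onto $\Z_m$.
\end{thm}

\subsection{Container lemmas}

A \emph{template} $P$ assigns a \emph{palette} $P(x)\subseteq[r]$ to each element $x$. A coloring $\varphi$ \emph{lies in} $P$ if $\varphi(x)\in P(x)$ wherever $\varphi$ is defined. In the next lemma and in Section~4, the $o(\cdot)$ terms depend only on $r$ and $n$.

\begin{lemma}\label{lem:global}
Fix $r$. There is a family $\cP$ of $2^{o(n)}$ templates on $G$ such that every rainbow sum-free $r$-coloring of a subset of $G$ lies in a member of $\cP$. Moreover, each $P\in\cP$ has a set $R\ni0$ of size $o(n)$ with the following property: if $x+y=z$ in $G\setminus R$, then $P(x),P(y),P(z)$ have no system of distinct representatives.

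The same holds for sum-free colorings, with the property that $\{x\notin R:c\in P(x)\}$ is sum-free for every color $c$.
\end{lemma}

\begin{proof}
The rainbow triples form a $3$-uniform hypergraph on $G\times[r]$ with average degree $\Theta(n)$ and bounded codegrees. The container theorem~\cite{BMS,ST}, applied as in~\cite[Section 2.3]{CJLWZ}, gives $2^{o(n)}$ templates that each allow $o(n^2)$ rainbow triples. For sum-free colorings, use~\cite[Proposition 2.1]{GR}: there are $2^{o(n)}$ sets, each with $o(n^2)$ Schur triples, such that every sum-free set lies in one of them. Choose one such set for each color.

The removal lemma~\cite{G,KSV} states that if $x+y=z$ has $o(n^2)$ solutions in $A_1\times A_2\times A_3\subseteq G^3$, then deleting $o(n)$ elements destroys all of them. Apply it to each forbidden triple of colors, noting that only $O(n)$ solutions have a repeated element. Let $R$ consist of $0$ and all the deleted elements.
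\end{proof}

The second container lemma uses the method of Kleitman and Winston~\cite{KW}. Its error term does not depend on the size of the ground set. Let $\Phi\subseteq[r]^2$ be symmetric. A coloring $\varphi$ \emph{respects} a pair $uv$ if $(\varphi(u),\varphi(v))\notin\Phi$. The pair is \emph{$\Phi$-safe} in a template $P$ if $P(u)\times P(v)$ is disjoint from $\Phi$.

\begin{lemma}\label{lem:local}
For $r\ge2$ and $0<\eps<1$ there is $j$ such that the following holds. Let $N_1,\dots,N_j$ be matchings of size $s\ge j$ on a finite set $V$, with no pair in more than two of them. Then there are at most $2^{\eps s}$ templates on $V$ such that
\begin{itemize}
\item[\rm(i)] in each template, some $N_i$ has at least $(1-\eps)s$ pairs that are $\Phi$-safe;
\item[\rm(ii)] all but at most $r^{|V|-2s}$ of the colorings of $V$ that respect every pair of every $N_i$ lie in one of the templates.
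\end{itemize}
\end{lemma}

\begin{proof}
Choose $K\ge1$ with $(1-r^{-2})^K\le r^{-3}$, and put $d=\lceil\sqrt j\rceil$. Let $U$ be the set of vertices covered by the matchings. Define a graph $\Gamma$ on $U\times[r]$ by joining $(u,c)$ to $(v,c')$ when $uv$ is in some $N_i$ and $(c,c')\in\Phi$. A coloring that respects all the pairs gives an independent set $I$ of $\Gamma$.

Start with $Q=U\times[r]$. As long as fewer than $Ks$ vertices have been deleted and some vertex of $I$ has at least $d$ neighbors in $Q$, select such a vertex and delete its neighbors from $Q$. If the process ends with fewer than $Ks$ deletions, also delete every vertex that has at least $d$ neighbors in $Q$ at that point. In either case $I\subseteq Q$.

The final set $Q$ is determined by the selected vertices. There are at most $Ks/d+1\le2Ks/d$ of these, chosen from at most $2rjs$ vertices. So there are at most $(erjd/K)^{2Ks/d}\le2^{\eps s}$ outcomes, when $j$ is large. Regard each $Q$ as a template with full palettes outside $U$.

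If the process reached $Ks$ deletions, the template contains at most $r^{|V|}(1-1/r)^{Ks}\le r^{|V|-3s}$ colorings, and we discard it. Otherwise each element is in fewer than $rd$ unsafe pairs. If (i) then fails, there are more than $\eps js/2$ unsafe pairs. They contain a matching of size at least $\eps js/(4rd)\ge Ks$, for large $j$. The template then contains at most $r^{|V|}(1-r^{-2})^{Ks}\le r^{|V|-3s}$ colorings that respect all pairs, and we discard it too. In total we lose at most $2^{\eps s}r^{|V|-3s}\le r^{|V|-2s}$ colorings.
\end{proof}

\section{Structural properties of sum-free sets}

\subsection{Elements with small links}

We need a single window that contains both a nearly largest sum-free set and every element that can be added to it cheaply. We start with an inequality on the circle.

\begin{lemma}\label{lem:circle}
Let $\beta:\R/\Z\to[0,1]$ have integral $\alpha$ and satisfy $\beta(s)+\beta(s+\theta)\le1$ for all $s$. Put $c=\cos2\pi\theta$. Then
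\[
F(\beta)\le
\begin{cases}
\dfrac{\sin2\pi\alpha}{2\pi\cos\pi\theta}&\text{if }0\le\theta\le1/6,\\[8pt]
(1-2c)(2\theta-\alpha)+\dfrac{2c\sin\pi\theta}\pi&\text{if }1/6\le\theta\le1/4.
\end{cases}
\]
For $\alpha=0.333$, the right side is less than $0.1594$ when $\theta\le0.24$, and less than $0.142$ when $\theta\in\{0,1/5\}$.
\end{lemma}

\begin{proof}
The first bound is~\eqref{eq:bath} applied to $\beta(s-\theta/2)+\beta(s+\theta/2)$.

For the second, let $\kappa=1-2c\ge0$ and $w(s)=\kappa+\cos2\pi s$. For $2\theta\le|s|\le1/2$ we have $w(s)\le\kappa+2c^2-1\le0$. Apart from finitely many points, $[-2\theta,2\theta]$ is partitioned into the quadruples
\[
(s_1,s_2,s_3,s_4)=\pm(-\theta-v,\ -v,\ \theta-v,\ 2\theta-v),\qquad0<v<\theta/2.
\]
The values $\beta(s_i)$ are nonnegative, and consecutive ones sum to at most $1$. So they form a convex combination of indicator vectors of independent sets of a four-vertex path. Give vertex $i$ the weight $w(s_i)$. Then $\{1,3\}$ has weight $2\kappa+2c\cos2\pi v\ge0$, and no independent set is heavier:
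\begin{itemize}
\item $\{2,4\}$ has weight $2\kappa+2c\cos2\pi(\theta-v)$, and $\theta-v\ge v$;
\item $\{1,4\}$ is no heavier, because $w(s_4)\le w(s_3)$;
\item a singleton has weight at most $\kappa+\cos2\pi v\le2\kappa+2c\cos2\pi v$.
\end{itemize}
Integrating gives $\kappa\alpha+F(\beta)=\int\beta w\le2\kappa\theta+2c\sin(\pi\theta)/\pi$, as required.

Now let $\alpha=0.333$. The first bound increases from $0.137\ldots$ to $0.15934\ldots$. The second is convex in $\theta$: since $2c\sin\pi\theta=\sin3\pi\theta-\sin\pi\theta$, its second derivative is at least $16\pi\sin2\pi\theta-9\pi>0$. Its values at $1/6$, $1/5$ and $0.24$ are $0.1591\ldots$, $0.1412\ldots$ and $0.1559\ldots$.
\end{proof}

\begin{lemma}\label{lem:window}
There is an absolute constant $\delta>0$ such that the following holds for large $n$. Let $S$ be sum-free with $|S|\ge\mu-\delta n$, and let
\[
S^*=\{x\in G\setminus\{0\}:\ell(x,S)<\delta n\}.
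\]
Then $S^*\subseteq W$ for some projection. If $n$ is even, this projection has $q=2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:reps}, every $x\in S^*$ has $|S\cap(S-x)|\le5\delta n$. Note that $S\subseteq S^*$.

\smallskip\noindent\textbf{Case 1: $n$ is even.}
Lemma~\ref{lem:fourier} with $X=T=S$ gives a projection with $-\Re\widehat S(\psi)>0.45$. So $q=2$ and $|S\cap G_1|>0.45n$. Every $x\in G_0$ then has $|S\cap(S-x)|>0.4n$, and thus $S^*\subseteq G_1=W$.

\smallskip\noindent\textbf{Case 2: $n$ is odd and $\nu\ge0.3331$.}
Shrinking $S$ only enlarges $S^*$, so we may assume that $|S|=\lceil0.333n\rceil$. Lemma~\ref{lem:fourier} gives a projection with $-\Re\widehat S(\psi)>0.1662$. Let $x\in S^*$, and let $\theta$ be the distance from $\psi(x)/q$ to the nearest integer. The profile $\beta$ of $S\setminus(S-x)$ satisfies
\[
\beta(s)+\beta(s+\theta)\le1,\qquad\int\beta=0.333+O(\delta),\qquad F(\beta)\ge0.1662\,\sigma_q-O(\delta).
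\]
We must show that $\theta>1/4$.

Suppose that $q=3$ and $\theta=0$. Then each $\alpha_i$ is at most $1/2+O(\delta)$. But $\alpha_1+\alpha_2\ge-6\Re\widehat S(\psi)>0.997$, contrary to Lemma~\ref{lem:odd}(ii).

Now let $q\ge5$. We have $0.1662\,\sigma_5>0.155$, and $0.1662\,\sigma_q>0.1606$ for $q\ge7$. So Lemma~\ref{lem:circle} gives $\theta>0.24$ when $\delta$ is small. This conclusion holds for every element of $S^*$, and in particular for every element of $S$. Suppose that $0.24<\theta\le1/4$. As $q$ is odd, $1/4-\theta\ge1/(4q)$, and so $q>25$. Thus $\beta$ is supported in an arc of length $0.56>0.52+1/q$. A subarc of length $2\theta$ carries mass at most $\theta$. Hence $\int\beta\le0.56-\theta<0.32$, a contradiction.

\smallskip\noindent\textbf{Case 3: $\nu<0.3331$.}
Here $G$ is of type III and $m=3k+1<2000$, with $k$ even. Take the projection from Theorem~\ref{thm:BPR}. By Lemma~\ref{lem:odd}(ii), each of the $k$ numbers
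\[
\alpha_k+\alpha_{2k},\qquad\alpha_{2k+1}+\alpha_{k+1},\qquad\alpha_i\quad(k+2\le i\le2k-1)
\]
is at most $1$. Their sum is at least $k-\delta m$, so each is at least $0.995$. Hence $J=\{i:\alpha_i>0.505\}$ consists of $[k+2,2k-1]$, one of $k$ and $2k$, and one of $k+1$ and $2k+1$.

So $J$ is an interval of $k$ residues, or it is $\{k\}\cup[k+2,2k-1]\cup\{2k+1\}$. In either case $J-J\supseteq[-(k-1),k-1]$, unless $k=2$ and $J=\{2,5\}$. In that case replace $\psi$ by $2\psi$, which turns $J$ into $\{3,4\}$. Since $m/4<k$, every $x\notin W$ now has $\psi(x)\in J-J$. Therefore $|S\cap(S-x)|\ge0.01n/m>5\delta n$, and $x\notin S^*$.
\end{proof}

\subsection{An inequality for two sets}

In the application, $X$ will be the set of elements with at least three available colors, and $T$ the set with at least two.

\begin{lemma}\label{lem:two}
Let $\varnothing\ne X\subseteq T\subseteq G$ satisfy $(X+T)\cap T=(T+T)\cap X=\varnothing$. Put $\xi=|X|/n$ and $\eta=|T\setminus X|/n$. Then
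\[
\text{\rm(a) }\ \xi+\eta\le\tfrac12,\qquad\text{\rm(b) }\ \xi+\tfrac12\eta\le\max\{\nu,\tfrac13\},\qquad\text{\rm(c) }\ \xi+\nu\eta\le\nu.
\]
\end{lemma}

\begin{proof}
Part (a) holds because $T$ is disjoint from one of its translates.

For (b), let $H$ be the stabilizer of $X+T$, and let $d=|G/H|$. Let $\bar X$ and $\bar T$ be the images of $X$ and $T$ in $G/H$, of sizes $a\le a'$. Then $(\bar X+\bar T)\cap\bar T=\varnothing$, so Kneser's theorem gives $a+2a'\le d+1$. If $\bar T$ is sum-free, then $\xi+\eta\le\nu$ and we are done. Otherwise $a'>a$. Now
\[
\xi+\frac\eta2=\frac{|X|+|T|}{2n}\le\frac{a+a'}{2d},
\]
and this is at most $1/3$ unless $a'=a+1$ and $d=3a+1$.

In that case write $\bar T=\bar X\cup\{w\}$. Here $w\ne0$, and $2w\in\bar X$ because $\bar T$ is not sum-free. Let $T_w$ be the part of $T$ in the coset $w$. The set $T_w+T_w$ lies in the coset $2w$ and misses $X$. So $|X|\le a|H|-|T_w|$, while $|T|\le a|H|+|T_w|$. Thus $\xi+\eta/2\le a/d<1/3$.

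For types I and II, (c) follows from (b). So let $G$ be of type III, and put $Y=T\setminus X$. Note that $0\notin Y$. If $Y'\subseteq Y$ is sum-free, then so is $X\cup Y'$. It therefore suffices to find a sum-free $Y'\subseteq Y$ with $|Y'|\ge\nu|Y|$. We do this by averaging, as in Alon and Kleitman~\cite{AK}. If $m$ is prime, intersect $Y$ with the preimage of the middle third of $\Z_m$ under a random homomorphism.

Otherwise $m\ge49$ and $\nu\ge16/49$. Suppose that (c) fails. Then $\tau=\xi+\eta$ satisfies $\tau>16/49$ and $1-\tau<33\xi/16$. Lemma~\ref{lem:fourier} gives a projection with $-\Re\widehat X(\psi)>16\tau/33$, and necessarily $q\ge7$. If $X$ has density at most $1/2$ in every layer, then~\eqref{eq:bath}, applied to twice its profile, gives
\[
\sin2\pi\xi\ge2\pi\sigma_7\cdot\tfrac{16}{33}\tau>2.94\,\tau>0.96.
\]
This forces $\xi<0.3$. But then $\tau>0.38$ and $\sin2\pi\xi>1$, which is absurd.

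So $X$ fills more than half of some layer. Hence $X-X\supseteq G_0$, and $Y\cap G_0=\varnothing$. Let $u$ be a random unit of $\Z_q$. For $y\in Y$, the point $u\psi(y)/q$ is uniformly distributed on the reduced fractions in $(0,1)$ with some denominator $d>1$ dividing $q$. For every divisor $d'$ of $q$, exactly a third of the fractions $1/d',\dots,(d'-1)/d'$ lie in $(1/3,2/3)$. By M\"obius inversion, the same is true of the reduced fractions with denominator $d$. So $Y$ has a sum-free subset of size at least $|Y|/3\ge\nu|Y|$. This gives (c), a contradiction.
\end{proof}

Fix $r\ge3$, and put $\lambda=\log r$ and $\Lambda=\max\{1,\nu\lambda\}$, so that $2^{\Lambda n}=\max\{2^n,r^\mu\}$. The possible values of $\nu$ are rational, lie in $[2/7,1/2]$, and accumulate only at $1/3$. Also, $\lambda$ is rational only when $r$ is a power of $2$. Hence there is $c_0=c_0(r)>0$ such that
\begin{equation}\label{eq:gap}
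|\nu\lambda-1|\ge c_0,\qquad\text{unless $r=8$, or $r=4$ and $n$ is even}.
\end{equation}

\begin{cor}\label{cor:two}
In the setting of Lemma~\ref{lem:two}, we have $\lambda\xi+\eta\le\Lambda-c\eta$ for some $c=c(r)>0$.
\end{cor}

\begin{proof}
If $n$ is even, (a) gives $\lambda\xi+\eta\le\lambda/2-(\lambda-1)\eta$. If $n$ is odd and $G$ is of type I or II, then $\nu\le2/5$, and (b) gives $\lambda\xi\le(\Lambda/\nu)(\nu-\eta/2)\le\Lambda-5\eta/4$.

Let $G$ be of type III. If $r\le8$, then (b) gives $\lambda\xi\le3\xi\le1-3\eta/2$. If $r\ge9$, then (c) gives $\lambda\xi+\eta\le(1-\eta)\nu\lambda+\eta$. This is at most $\Lambda-c_0\eta$, by~\eqref{eq:gap} and because $\eta\le1/2$.
\end{proof}

\section{Stability of extremal sets}

The next two propositions have no exceptional set of size $o(n)$: they locate every element of $A$. In both, $q=2$ when $n$ is even. The first begins as in~\cite{HJ}.

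\begin{prop}\label{prop:mono}
Let $r\in\{2,3\}$ and let $n$ be large. If $f(A,r)\ge r^\mu$, then $A\subseteq W$ for some projection.
\end{prop}

\begin{proof}
Some template $P$ from Lemma~\ref{lem:global} contains at least $r^{\mu-o(n)}$ sum-free colorings of $A$. Let $n_i$ count the $x\in A\setminus R$ with $|P(x)|=i$. Then $\sum in_i\le r\mu$ and $\prod i^{n_i}\ge r^{\mu-o(n)}$. Since $i^{1/i}$ is strictly increasing on $\{1,2,3\}$, it follows that $n_r\ge\mu-o(n)$ and $\prod_{x\in A}|P(x)|\le r^{\mu+o(n)}$.

Let $S$ be the sum-free set counted by $n_r$, and let $x\in A$. At most a fraction $(1-r^{-2})^{\ell(x,S)}$ of the colorings of $A$ in $P$ are sum-free. So $\ell(x,S)=o(n)$. Since $0\notin A$, Lemma~\ref{lem:window} gives $A\subseteq W$.
\end{proof}

\begin{prop}\label{prop:rainbow}
Let $r\ge3$ and let $n$ be large. Every rainbow $r$-extremal set $A$ satisfies one of the following.
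\begin{itemize}
\item[\rm(a)] $A=G$, and $g(G,r)=(1+o(1))\kappa\binom r22^n$. Here $\kappa=r/2$ if $G\cong\Z_2^d$, and $\kappa=1$ otherwise.
\item[\rm(b)] $A\subseteq W$ for some projection.
\item[\rm(c)] For some projection, either $G\cong\Z_2^d$ and $A=G_1\cup\{0\}$; or $q=3$ and $A=G_1\cup\{0\}$; or $q=7$ and $A=G_2\cup G_3\cup\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Coloring $G$ with two colors, or coloring a largest sum-free set freely, shows that $g(A,r)\ge2^{\Lambda n}$. Call $P\in\cP$ \emph{heavy} if it contains at least $g(A,r)/(n|\cP|)$ rainbow sum-free colorings of $A$. The other templates contain at most $g(A,r)/n$ such colorings in total. For a heavy $P$, put
\[
X=\{x\in A\setminus R:|P(x)|\ge3\},\qquad T=\{x\in A\setminus R:|P(x)|\ge2\}.
\]
Palettes of sizes at least $2,2,3$ have distinct representatives. So $(X+T)\cap T=(T+T)\cap X=\varnothing$. With $\xi$ and $\eta$ as before,
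\begin{equation}\label{eq:heavy}
2^{\Lambda n-o(n)}\le\prod_{x\in A}|P(x)|\le2^{(\lambda\xi+\eta)n+o(n)}.
\end{equation}

\noindent\textbf{Case 1: $X=\varnothing$ for every heavy template.}
Fix a heavy $P$. By~\eqref{eq:heavy}, $|T|=n-o(n)$. Three palettes of size two have distinct representatives unless they are all equal. Let $T_0$ be a largest subset of $T$ on which the palette is constant. For each $z\in T$ there is $u\in T_0$ with $u+z\in T$. Hence all of $T$ has the same palette.

Suppose that $z\in A$ receives a color outside this palette. Then every edge of $L_z(T)$ is monochromatic. For $z\ne0$, \eqref{eq:reps} gives $\ell(z,T)\ge n/4-o(n)$. The pairs $\{u,-u\}$ give the same bound for $z=0$, unless $G\cong\Z_2^d$. Summing over $P$ and over these $z$, we find at most $2^{3n/4+o(n)}$ such colorings. Therefore
\[
g(A,r)\le(1+o(1))\kappa\tbinom r22^{|A|}.
\]
On the other hand, $0$ is in no restricted Schur triple of $\Z_2^d$, so in every group
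\begin{equation}\label{eq:whole}
g(G,r)\ge(1-o(1))\kappa\tbinom r22^n.
\end{equation}
Hence $A=G$, and (a) holds.

\smallskip\noindent\textbf{Case 2: $X\ne\varnothing$ for some heavy template $P$.}
By Corollary~\ref{cor:two} and~\eqref{eq:heavy}, we have $\eta=o(1)$ and $|X|\ge\mu-o(n)$, and the product in~\eqref{eq:heavy} is $2^{\Lambda n+o(n)}$. Let $z\in A$. Whatever the color of $z$, each edge of $L_z(X)$ has a pair of available colors that completes a rainbow triple. As in Proposition~\ref{prop:mono}, we get $\ell(z,X)=o(n)$. Since $X$ is sum-free, Lemma~\ref{lem:window} gives $A\subseteq W\cup\{0\}$. If $0\notin A$, then (b) holds. So assume that $0\in A$, and hence that $\ell(0,X)=o(n)$.

If $n$ is even, then all but $o(n)$ elements of $G_1$ have order $2$. These elements generate $G$, so $G\cong\Z_2^d$.

If $n$ is odd, then $|X\cap(-X)|=o(n)$. As $W=-W$, this gives $2\mu\le|W|+o(n)$. For $q=5$ this is false, since $W$ is sum-free. For $q\ge9$ it is false because $\mu\ge(q-1)h/3$ and $|W|\le(q+1)h/2$. So $q\in\{3,7\}$. Let $\alpha_i$ be the densities of $X$ in the layers.

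If $q=3$, then $\alpha_1+\alpha_2\ge1-o(1)$. By Lemma~\ref{lem:odd}(ii) we may assume that $\alpha_1>0.505$, after replacing $\psi$ by $-\psi$ if necessary. By~\eqref{eq:reps}, every $z\in G_2$ has $\ell(z,X)=\Omega(n)$. So $A\subseteq G_1\cup\{0\}$.

If $q=7$, then $\alpha_2+\alpha_3+\alpha_4+\alpha_5\ge2-o(1)$. Each of $\alpha_2+\alpha_4$, $\alpha_3+\alpha_5$, $\alpha_2+\alpha_5$ and $\alpha_3+\alpha_4$ is at most $1+o(1)$, so each equals $1+o(1)$. As before, we may assume that $\alpha_2,\alpha_3>0.504$. Every $z\in G_4\cup G_5$ then has $\ell(z,X)=\Omega(n)$. So $A\subseteq G_2\cup G_3\cup\{0\}$.

Thus $A$ lies in one of the sets listed in (c). These sets are restricted sum-free, so by extremality $A$ equals that set.
\end{proof}

\section{Proof of Theorems~\ref{thm:rainbow} and~\ref{thm:mono}}

If $n$ is even, then $W=G_1$ is a largest sum-free set, and there is nothing more to count. In the lemmas of this section and the next, $n$ is odd and a projection is fixed. Put
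\[
k=\lfloor q/3\rfloor,\qquad M=\bigcup_{q/3<i\le2q/3}G_i.
\]
The set $M$ is sum-free, so $|M|\le\mu$. For $q\equiv0,1,2\pmod3$, respectively, its size is
\begin{equation}\label{eq:M}
kh=\frac n3,\qquad kh=\frac{n-h}3,\qquad(k+1)h=\frac{n+h}3.
\end{equation}
The set $W\setminus M$ has a \emph{left side}, consisting of the layers with $q/4<i\le q/3$, and a \emph{right side}, consisting of those with $2q/3<i<3q/4$. For $x\in W\setminus M$, let $\bar x=x$ if $x$ is on the left, and $\bar x=-x$ if it is on the right. Then $\bar x\in G_{a(x)}$ for an integer $a(x)$ with $q/4<a(x)\le k$. Let $\cM_x$ be the set of all pairs $\{u,u+\bar x\}\subseteq W$.

\begin{lemma}\label{lem:match}
Let $x\in W\setminus M$.
\begin{itemize}
\item[\rm(i)] $\cM_x$ is a matching that pairs every element of $W\setminus M$ with an element of $M$. It contains $\{x,2x\}$, and its other pairs are edges of $L_x(W)$.
\item[\rm(ii)] Every $B\subseteq W$ contains at least $|B|-a(x)h$ pairs of $\cM_x$. In particular, $\ell(x,M)\ge|M|-a(x)h$.
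\item[\rm(iii)] $\cM_x$ and $\cM_{x'}$ share no pair unless $x'=\pm x$.
\item[\rm(iv)] If $q\not\equiv1\pmod3$, then $\ell(x,M)\ge(h-1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding $\bar x$ increases $\psi(u)/q$ by an amount in $(1/4,1/3]$. So $u$, $u+\bar x$ and $u+2\bar x$ cannot all lie in $W$. If $u$ is on the left, then $\psi(u+\bar x)/q\in(1/2,2/3]$. If $u$ is on the right, then $\psi(u-\bar x)/q\in(1/3,1/2)$. This gives (i).

The matching has $|W|-a(x)h$ pairs. Together with the unmatched elements, they partition $W$ into $a(x)h$ classes of size at most two. This gives (ii). Part (iii) is clear.

Part (iv) follows from (ii), except when $q=3k$ and $x\in G_k$. In that case use the pairs $\{u,x-u\}\subseteq G_{2k}$.
\end{proof}

For $A\subseteq W$, write
\[
E=A\setminus M,\qquad t=|A|-|M|\le|E|.
\]
For every $x\in E$, Lemma~\ref{lem:match} gives
\begin{equation}\label{eq:link}
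\ell(x,A)\ge|A|-a(x)h-1\ge t-1,
\end{equation}
and a matching of this size can be taken from $\cM_x$. Let $g_0(A)$ count the rainbow sum-free colorings of $A$ that are constant on $E$. Once the color of $E$ is chosen, the part in $A$ of an edge of $L_x(M)$ has at most $3r-2$ colorings. Hence
\begin{equation}\label{eq:const}
g_0(A)\le r^{|M|+1}\rho^{\ell(x,M)}\qquad\text{for every }x\in E.
\end{equation}
When $q\equiv1\pmod3$ and $A=M\cup G_k$, we have $g_0(A)=r^{|M|+1}$, although $t=h$ may be linear in $n$. So these colorings have to be counted separately. The next lemma handles all the others.

\begin{lemma}\label{lem:excess}
Let $r\ge5$. There is $t_0=t_0(r)$ such that every $A\subseteq W$ with $t\ge t_0$ satisfies
\[
f(A,3)<3^{|M|}\qquad\text{and}\qquad g(A,r)-g_0(A)<\tfrac12r^{|M|}.
\]
Consequently, $f(A,3)=O(3^{|M|})$ and $g(A,r)=O_r(r^{|M|})$ for all $A\subseteq W$.
\end{lemma}

\begin{proof}
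Let $\eps>0$ be small in terms of $r$. Take $j$ from Lemma~\ref{lem:local} for the relevant number of colors, and put $s=t-1$. For each $x\in E$, fix a matching $N_x\subseteq\cM_x$ of size $s$ in $L_x(A)$. No pair lies in more than two of these matchings.

\smallskip\noindent\textbf{Sum-free $3$-colorings.}
Fix $E'\subseteq E$ of size $t$, and a color $c$. The colorings that use $c$ fewer than $j$ times on $E'$ lie in at most $t^j$ templates, each omitting $c$ from at least $t-j$ palettes. In any other coloring, some $j$ elements of $E'$ have color $c$. For each choice of these elements, apply Lemma~\ref{lem:local} to their matchings, with $\Phi=\{(c,c)\}$. Every safe pair has an element whose palette omits $c$.

So all but $t^j3^{|A|-2s}$ of the sum-free colorings lie in at most $2t^j2^{\eps t}$ templates, each omitting $c$ from at least $(1-2\eps)t$ palettes. Now intersect one such template for each color. Each omission multiplies the number of available colorings by at most $2/3$. Therefore
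\[
\frac{f(A,3)}{3^{|M|}}\le t^j3^{3-t}+(2t^j2^{\eps t})^3\,3^t\Big(\frac23\Big)^{3(1-2\eps)t}.
\]
This tends to $0$ as $t\to\infty$, because $3(2/3)^3<1$.

\smallskip\noindent\textbf{Rainbow sum-free $r$-colorings.}
Fix $E'\subseteq E$ of size $\min\{|E|,2t\}$. At most $r^{|A|+1-2t}$ colorings are constant on $E'$ but not on $E$. If a coloring is not constant on $E'$ and $t$ is large, then $E'$ contains elements $x_1,\dots,x_j$ of one color and an element $x'$ of another. There are at most $r^2(2t)^{j+1}$ choices for these elements and colors. Fix one, and call the colors $1$ and $2$, respectively.

Let $\Phi_c$ be the set of pairs of colors that form a rainbow with $c$. Apply Lemma~\ref{lem:local} to $N_{x_1},\dots,N_{x_j}$ and $\Phi_1$. Let $P$ be one of the resulting templates, with no empty palette. For $c\in\{1,2\}$, let $n_c$ count the palettes equal to $\{c\}$. Let $n_3$ count the other palettes of size at most two. Since $2\le r^{0.44}$,
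\[
\prod_{x\in A}|P(x)|\le r^{|A|-\Delta},\qquad\text{where }\Delta=n_1+n_2+0.56\,n_3.
\]
In a $\Phi_c$-safe pair, either one palette is $\{c\}$ or both have size at most two. Hence
\begin{equation}\label{eq:safe}
(1-\eps)s\le n_1+\tfrac12(n_2+n_3)\le\Delta.
\end{equation}

Suppose that at least $s/10$ pairs of $N_{x'}$ are not $\Phi_2$-safe. Then $P$ contains at most $r^{|A|-(1-\eps)s}(1-r^{-2})^{s/10}$ of the colorings being counted. Otherwise $0.9s\le n_2+\frac12(n_1+n_3)$. Adding the first inequality of~\eqref{eq:safe}, we get
\[
\Delta\ge0.56\big(\tfrac32(n_1+n_2)+n_3\big)\ge0.56(1.9-\eps)s\ge1.05s.
\]
For small $\eps$, in both cases $P$ contains at most $r^{|A|-s}2^{-2\eps s}$ of the colorings being counted. As $|A|-s=|M|+1$, we conclude that
\[
\frac{g(A,r)-g_0(A)}{r^{|M|+1}}\le r^{-t}+r^2(2t)^{j+1}\big(r^{-s}+2^{-\eps s}\big),
\]
which tends to $0$.

The last assertion of the lemma follows from these bounds and~\eqref{eq:const} when $t\ge t_0$. When $t<t_0$, count all colorings of $A$.
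\end{proof}

\begin{lemma}\label{lem:large}
Let $r\ge5$, let $q\not\equiv1\pmod3$, and let $h$ be large in terms of $r$. Suppose that $A\subseteq W$ satisfies $g(A,r)\ge r^{|M|}$ or $f(A,3)\ge3^{|M|}$. Then $|A|=|M|$. If $q\equiv2\pmod3$, then $A=M$.
\end{lemma}

\begin{proof}
Clearly $t\ge0$, and we may assume that $E\ne\varnothing$. By~\eqref{eq:const} and Lemma~\ref{lem:match}(iv), $g_0(A)<r^{|M|}/2$. So Lemma~\ref{lem:excess} gives $t<t_0$. Then~\eqref{eq:star} gives $\ell(x,A)=O_r(1)$ for all $x\in A$. By~\eqref{eq:link}, this is possible only if $q=3k$ and $E\subseteq G_k$.

Suppose that $t\ge1$. Let $U$ be the larger and $V$ the smaller of $A\cap G_k$ and $A\cap G_{2k}$. Then $|U|+|V|>h$, so $V\ne\varnothing$. Doubling exchanges these two layers. Hence each element of $V$ has at least $2|U|-h$ representations in $U+U$. By~\eqref{eq:reps}, $|U|\le h/2+O_r(1)$, and so $|V|\ge0.49h$. By Lemma~\ref{lem:odd}(i), some element of $V$ has at least $h/50$ representations. This contradicts~\eqref{eq:reps}.
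\end{proof}

\begin{cor}\label{cor:large}
Let $r\ge5$, and let $G$ be of type I or II with $b(G)$ large in terms of $r$. Suppose that $A\subseteq W$ satisfies $g(A,r)\ge r^\mu$ or $f(A,3)\ge3^\mu$. Then $|A|=\mu$. If $G$ is of type I, then $A$ is sum-free.
\end{cor}

\begin{proof}
Lemma~\ref{lem:excess} gives $|M|\ge\mu-O_r(1)$. Compare~\eqref{eq:M} with Theorem~\ref{thm:GR}. For type I we get $q\equiv2\pmod3$ and $h\ge b(G)-O_r(1)$. For type II we have $h\ge n/m=b(G)$, and so $q\equiv0\pmod3$. Now Lemma~\ref{lem:large} applies, and $\mu\le|A|=|M|\le\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mono}]
A largest sum-free set shows that $f^*(G,r)\ge r^\mu$. By Proposition~\ref{prop:mono}, an optimal set $A$ lies in a window. If $n$ is even, then $|A|\le\mu$ and we are done. So let $n$ be odd.

For two colors we use the doubling map, which also appears in the proof of Theorem~\ref{thm:GR} in~\cite{GR}. It sends $E$ injectively into $M$. So $A$ contains at least $|E|-|M\setminus A|=t$ disjoint pairs $\{x,2x\}$. Each must receive two different colors. Hence $f(A,2)\le2^{|A|-t}=2^{|M|}\le2^\mu$.

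The upper bounds for three colors are Lemma~\ref{lem:excess} and Corollary~\ref{cor:large}. For type III, take a projection onto $\Z_m$, so that $|M|=\mu$, and take $x\in G_k$. The only Schur triple in $M\cup\{x\}$ is $x+x=2x$. So this set has $2\cdot3^\mu$ sum-free $3$-colorings.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rainbow}]
Let $A$ be extremal, and apply Proposition~\ref{prop:rainbow}. In case (a), $g(A,r)=O_r(2^n)$. In case (c), $g(A,r)\le r^{\mu+1}$. In case (b) with $n$ even, $A=W$ and $g(A,r)=r^\mu$. In case (b) with $n$ odd, we must have $r\ge5$, since otherwise $g(A,r)\le g(A,5)=O(5^{2n/5})=o(2^n)$. Then Lemma~\ref{lem:excess} gives $g(A,r)=O_r(r^\mu)$. This proves the displayed bounds.

Part (i) now follows from~\eqref{eq:gap}, except in two situations. If $r=4$ and $n$ is even, then an extremal $A\ne G$ would have at most $4\cdot2^n$ colorings, contrary to~\eqref{eq:whole}. If $r=8$, then $r^\mu/2^n$ equals $2^{b(G)}$, $1$ and $2^{-b(G)}$ for the three types. For large $b(G)$ this settles types I and III. For type II, Corollary~\ref{cor:large} shows that an extremal $A\ne G$ would have at most $8\cdot2^n$ colorings, again contrary to~\eqref{eq:whole}.

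In (ii) and (iii), case (a) is excluded by (i). In case (b) we have $g(A,r)\le r^\mu$, and for type I the set $A$ is a largest sum-free set; for odd $n$ this is Corollary~\ref{cor:large}. The sets in case (c) have sizes $n/2+1$, $n/3+1$ and $2n/7+1$, and they can be colored freely. Comparing these sizes with $\mu$ gives (ii) and (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

We keep the notation of Section~5. All implied constants in this section are absolute. We begin with three constructions, which are valid for every $r\ge3$ and large $n$.

\smallskip\noindent\textbf{Construction 1: $q=3k+1$ and $h>1$.}
Add two elements $x,x'\in G_k$ to $M$. The only restricted Schur triple is $\{x,x',x+x'\}$. So there are $(3r-2)r^{|M|}$ rainbow sum-free colorings.

\smallskip\noindent\textbf{Construction 2: $G=\Z_{3k+1}$.}
The restricted Schur triples of $[k,2k+1]$ are $\{k,k+1,2k+1\}$ and $\{k,2k,2k+1\}$. Distinguishing whether $k$ and $2k+1$ have the same color, we count
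\[
\big(r^3+4r(r-1)\big)r^{k-2}=\Big(r+4-\frac4r\Big)r^{|M|}
\]
colorings.

\smallskip\noindent\textbf{Construction 3: $G=\Z_{3k+2}$.}
The restricted Schur triples of $[k,2k+2]$ are
\[
\{k,k+1,2k+1\},\quad\{k+1,2k+1,2k+2\},\quad\{k,k+2,2k+2\},\quad\{k,2k,2k+2\}.
\]
Distinguishing whether $k$ and $2k+2$ have the same color, we count
\[
\big(r^3(3r-2)+4r(r-1)(r+2)\big)r^{k-3}=\Big(3+\frac2r+\frac4{r^2}-\frac8{r^3}\Big)r^{|M|}
\]
colorings.

\smallskip
For the upper bounds, let $A\subseteq W$ and put $s=|A|-kh$. Write $g(A,r)=g_0+g_1+g_2$. As before, $g_0$ counts the colorings that are constant on $E$. The term $g_1$ counts those that are constant on each side of $E$ but not on $E$, and $g_2$ counts the rest.

\begin{lemma}\label{lem:pivots}
Let $r\ge10^6$ and $x\in E$. Then
\[
g_1\le\min\big\{4r^{|M|},\ 2r^{|M|+1}\rho^{|M|-a(x)h}\big\}.
\]
If $s\ge3$, then $g_2=O(r^{kh})$.
\end{lemma}

\begin{proof}
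If $g_1>0$, fix $x'\in E$ on the side opposite to $x$. There are at most $r^2$ ways to color $E$. The elements $\pm(x'-x)$ are distinct and lie in $M$. Each forms a restricted Schur triple with $x$ and $x'$, so each contributes a factor of at most $2$ in place of $r$. This gives the first bound. For the second, use only $x'-x$, together with the pairs of $\cM_x$ inside $M$. These pairs avoid $x'-x$, which is matched to $x'$.

To bound $g_2$, fix a side of $E$ on which the coloring is not constant. Order its elements, and now let $x$ denote the first one. If the side has at least $s+1$ elements, then $r^{|A|-s}=r^{kh}$ colorings are constant on the first $s+1$. In every remaining coloring, one of at most $s$ specified elements $x'$ has a different color from $x$. Fix $x'$ and the two colors, say $1$ for $x$ and $2$ for $x'$. Color the rest of $A$ at random. We bound the probability that no rainbow triple appears.

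Put $y=x+x'$. The matching $\cM_x$ contains $\{x,2x\}$ and $\{x',y\}$, and $\cM_{x'}$ contains $\{x',2x'\}$ and $\{x,y\}$. Let $s'=s-2$ if $y\in A$, and $s'=s-1$ otherwise. By Lemma~\ref{lem:match}(ii), we can choose $s'$ pairs from each matching inside $A\setminus\{x,x',y\}$. Say that they have type $1$ and type $2$, respectively. By Lemma~\ref{lem:match}(iii), they form a graph with $2s'$ edges, whose components are paths and even cycles with alternating types.

Call a vertex \emph{plain} if its color is neither $1$ nor $2$. In a rainbow sum-free coloring, adjacent plain vertices have the same color. Also, an edge between a plain vertex and a vertex of color $c\in\{1,2\}$ must have type $c$. So a vertex that is not plain has at most one plain neighbor. Consecutive runs of plain vertices are therefore separated by at least two other vertices.

It follows that a path on $v$ vertices has at most $(v+2)/3$ runs, and a cycle has at most $v/3$. In both cases this is $v-2e/3$, where $e$ is the number of edges. A coloring of the graph is determined by marking each vertex as $1$, $2$ or plain, and choosing a color for each run. Hence the probability that all $2s'$ constraints hold is at most $3^{4s'}r^{-\lceil4s'/3\rceil}$. If $y\in A$, then $y$ must have color $1$ or $2$, which gives a further factor $2/r$.

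Put $i=\lceil s'/3\rceil\ge1$. In both cases the probability is at most $2\cdot81^{3i}r^{1-i-s}$. Summing over the two sides and the at most $s\le3i+2$ choices of $x'$, we obtain
\[
g_2\le2r^{kh}\big(1+2(3i+2)\,81^{3i}r^{1-i}\big)=O(r^{kh}),
\]
since $81^3<10^6\le r$.
\end{proof}

\begin{prop}\label{prop:exact}
Let $r$ exceed a sufficiently large absolute constant, and let $n$ be large and odd. Then every $A\subseteq W$ satisfies
\[
\frac{g(A,r)}{r^{|M|}}\le
\begin{cases}
r&\text{if }q\equiv0\pmod3,\\
3r-2&\text{if }q\equiv1\pmod3,\ h\ge3,\\
r+4-\frac4r&\text{if }q\equiv1\pmod3,\ h=1,\\
1&\text{if }q\equiv2\pmod3,\ h\ge3,\\
3+\frac2r+\frac4{r^2}-\frac8{r^3}&\text{if }q\equiv2\pmod3,\ h=1.
\end{cases}
\]
\end{prop}

\begin{proof}
We may assume that $|A|>|M|$, so that $E\ne\varnothing$ and $s\ge1$. In all five cases, it suffices to show that $g(A,r)\le r^{kh+1}$. This holds if $s=1$, and it holds if $g(A,r)=O(r^{kh})$. So let $s\ge2$.

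Suppose that some $x\in E$ has $a(x)<k$. If $s=2$, then $\ell(x,A)\ge2$ by~\eqref{eq:link}, and~\eqref{eq:star} gives $g(A,r)\le9r^{kh}$. Let $s\ge3$. If $q\not\equiv2\pmod 3$ or $h=1$, then~\eqref{eq:const} and Lemma~\ref{lem:pivots} give $g(A,r)=O(r^{kh})$. Outside Case~1 below, we may therefore assume that $a(x)=k$ for all $x\in E$. Note also that
\begin{equation}\label{eq:s2}
g(A,r)\le(3r-2)r^{kh}\qquad\text{if }s=2,
\end{equation}
because then $\ell(x,A)\ge1$ for every $x\in E$.

\smallskip\noindent\textbf{Case 1: $q\equiv2\pmod3$ and $h\ge3$.}
Here $s\ge3$, and $|M|-a(x)h\ge h\ge3$ for $x\in E$. So~\eqref{eq:const} and Lemma~\ref{lem:pivots} give $g(A,r)\le3r^{|M|+1}\rho^3+O(r^{kh})=O(r^{|M|-2})$.

\smallskip\noindent\textbf{Case 2: $q\equiv2\pmod3$ and $h=1$.}
Now $A\subseteq[k,2k+2]$. Either $A$ is the set of Construction~3, or $s=2$ and~\eqref{eq:s2} applies.

\smallskip\noindent\textbf{Case 3: $q\equiv1\pmod3$.}
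If $h=1$, then $A\subseteq[k,2k+1]$, so $A$ is the set of Construction~2. Let $h\ge3$. If $s=2$, use~\eqref{eq:s2}. If $s\ge3$, then~\eqref{eq:const} and Lemma~\ref{lem:pivots} give $g(A,r)\le(r+O(1))r^{|M|}$.

\smallskip\noindent\textbf{Case 4: $q\equiv0\pmod3$.}
Here $E\subseteq G_k$, so $h\ge s\ge2$, and $h\ge3$ since $h$ is odd. If $s\ge3$, then $g_0\le3r^{kh}$ by~\eqref{eq:const} and Lemma~\ref{lem:match}(iv). So Lemma~\ref{lem:pivots} gives $g(A,r)=O(r^{kh})$.

If $s=2$, let $U$ be the larger and $V$ the smaller of $A\cap G_k$ and $A\cap G_{2k}$. Then $|U|+|V|\ge h+2$, so $|V|\ge2$ and $2|U|-h\ge2$. Hence every element of $V$ is a sum of two distinct elements of $U$. This gives two restricted Schur triples with at most one common element. So $g(A,r)\le r^{|A|}\rho^2\le9r^{kh}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
The lower bounds come from the largest sum-free sets, the sets in Proposition~\ref{prop:rainbow}(c), and Constructions 1--3 with $q=m$. For even $n$, the upper bound is Theorem~\ref{thm:rainbow}(ii). Let $n$ be odd. By Theorem~\ref{thm:rainbow}(i), $G$ is not extremal. So we only need to consider cases (b) and (c) of Proposition~\ref{prop:rainbow}, using Proposition~\ref{prop:exact} and~\eqref{eq:M} in case (b).

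Suppose that $G$ is of type III. Case (c) gives at most $r^{\mu+1}$ colorings. Every projection has $q\equiv1\pmod3$, so case (b) gives at most $(3r-2)r^\mu$. If $G$ is cyclic, then either $h=1$ and we get the claimed bound, or $h\ge7$ and $|M|\le\mu-2$.

Suppose that $G$ is of type II. Case (c), and case (b) with $3\mid q$, give at most $r^{\mu+1}$ colorings. If $q\equiv1\pmod3$, then $3\mid h$ and $|M|\le\mu-1$, which gives fewer.

Finally, suppose that $G$ is of type I. If $n$ is prime, then $q=n$ and we are done. Otherwise $b(G)\ge3$, so $\mu\ge n/3+1$. Case (c), and case (b) with $3\mid q$, give at most $r^{n/3+1}\le r^\mu$ colorings. If $q\equiv1\pmod3$, then $|M|<n/3$, so $|M|\le\mu-2$. If $q\equiv2\pmod3$, then either $h\ge3$, or $h=1$ and $|M|=(n+1)/3\le\mu-1$. In each of these cases there are at most $r^\mu$ colorings.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:never}]
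Suppose that an extremal set $A$ is restricted sum-free. Then $A\ne G$. If $A\subseteq W$, then~\eqref{eq:link} gives $|A|\le\max\{|M|,kh+1\}$. By Proposition~\ref{prop:rainbow}, it follows that $|A|\le\mu+1$ if $G$ is of type III, and $|A|\le\mu$ if $G$ is of type I and has prime order. In each case, one of Constructions 1--3 has more than $r^{|A|}$ colorings.
\end{proof}

\section{Concluding remarks}

In the ranges we treat, only bounded factors remain undetermined. In the rainbow problem these occur for $8\le r<r_0$, in groups of type III and in groups with small $b(G)$. We made no attempt to optimize $r_0$, but the formula in Theorem~\ref{thm:exact} does not hold all the way down to the threshold. In a noncyclic group of type III, adding three elements of $G_k$ to $M$ gives
\[
\Big(r+20-\frac{36}r+\frac{16}{r^2}\Big)r^\mu
\]
colorings, which exceeds $(3r-2)r^\mu$ when $r=9$.

In the monochromatic problem, the value of $f^*(G,3)/3^\mu$ is open for the same groups. Some assumption on $b(G)$ is needed in Theorem~\ref{thm:mono}: for a large prime $p=3k+2$, the interval $[k,2k+1]\subseteq\Z_p$ has $\frac43\cdot3^\mu$ sum-free $3$-colorings. With four or more colors, unions of several sum-free sets can be optimal~\cite{HJ}. A single projection then no longer suffices, and our method does not give the exponential growth rate.

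\begin{thebibliography}{99}
\small

\bibitem{ABKS} N.~Alon, J.~Balogh, P.~Keevash, and B.~Sudakov. The number of edge colorings with no monochromatic cliques. \emph{J. London Math. Soc. (2)}, 70:273--288, 2004.

\bibitem{AK} N.~Alon and D.~J. Kleitman. Sum-free subsets. In \emph{A Tribute to Paul Erd\H{o}s}, pages 13--26. Cambridge University Press, 1990.

\bibitem{BPR} R.~Balasubramanian, G.~Prakash, and D.~S. Ramana. Sum-free subsets of finite abelian groups of type III. \emph{European J. Combin.}, 58:181--202, 2016. Numbering as in arXiv:0711.4317.

\bibitem{BL} J.~Balogh and L.~Li. The typical structure of Gallai colorings and their extremal graphs. \emph{SIAM J. Discrete Math.}, 33:2416--2443, 2019.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{CJLWZ} Y.~Cheng, Y.~Jing, L.~Li, G.~Wang, and W.~Zhou. Integer colorings with forbidden rainbow sums. \emph{J. Combin. Theory Ser. A}, 199:105769, 2023. arXiv:2005.14384.

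\bibitem{DY} P.~H. Diananda and H.~P. Yap. Maximal sum-free sets of elements of finite groups. \emph{Proc. Japan Acad.}, 45:1--5, 1969.

\bibitem{E} P.~Erd\H{o}s. Some new applications of probability methods to combinatorial analysis and graph theory. In \emph{Proc. Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing}, pages 39--51, 1974.

\bibitem{G} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.}, 15:340--376, 2005.

\bibitem{GR} B.~Green and I.~Z. Ruzsa. Sum-free sets in abelian groups. \emph{Israel J. Math.}, 147:157--188, 2005.

\bibitem{HJ} H.~H\`an and A.~Jim\'enez. Maximum number of sum-free colorings in finite abelian groups. \emph{Israel J. Math.}, 226:505--534, 2018.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

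\bibitem{KSV} D.~Kr\'al, O.~Serra, and L.~Vena. A combinatorial proof of the removal lemma for groups. \emph{J. Combin. Theory Ser. A}, 116:971--978, 2009.

\bibitem{LSS} H.~Liu, M.~Sharifzadeh, and K.~Staden. On the maximum number of integer colourings with forbidden monochromatic sums. \emph{Electron. J. Combin.}, 28(1):Paper 1.59, 2021.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Y} R.~Yuster. The number of edge colorings with no monochromatic triangle. \emph{J. Graph Theory}, 21:441--452, 1996.

\end{thebibliography}
\end{document}
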